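\documentclass[a4paper,article]{memoir}
\usepackage{amsthm,amsmath,amssymb,amsfonts,hyperref}
\newcommand{\D}{\,\textup{d}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\setlrmarginsandblock{3.2cm}{3.2cm}{*}
\checkandfixthelayout
\numberwithin{equation}{chapter}
\title{A short proof of local monotonicity\\ for the Yang-Mills-Higgs flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Afuni's local monotonicity formula for the Yang-Mills-Higgs flow over $\R^{n}$ ($n>4$) is derived, under its original hypotheses, from one divergence identity involving the powers $\Phi^{\theta}$ of the weighted backward heat kernel. The case $\theta=1$ gives the formula, and the case $\theta=\frac12$ supplies the estimate needed at the centre of the heat ball, where the flow may be singular.
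\end{abstract}

\chapter{Introduction}

The subject of this note is the local monotonicity formula of Afuni \cite{Af16} for the Yang-Mills-Higgs flow on a trivial bundle over $\R^{n}$, $n>4$. We first fix the setting, which is that of \cite{Af16}.

Let $G$ be a compact connected semisimple Lie group whose Lie algebra $\mathfrak{g}$ carries the negative Killing form, and let $V$ be a finite-dimensional representation of $G$ with an invariant inner product. Both inner products are written $\ip{\cdot}{\cdot}$. The induced action of $Z\in\mathfrak{g}$ on $v\in V$ is written $Z\cdot v$, and $v\odot w\in\mathfrak{g}$ is defined by $\ip{Z}{v\odot w}=\ip{Z\cdot v}{w}$. A \textit{connection} $A=\sum_{i}A_{i}\otimes\textup{d}x^{i}$ has \textit{curvature} $F_{ij}=\partial_{i}A_{j}-\partial_{j}A_{i}+[A_{i},A_{j}]$. We use the one symbol $\nabla_{i}$ for $\partial_{i}+[A_{i},\cdot\,]$ on $\mathfrak{g}$-valued functions, for $\partial_{i}+A_{i}\cdot$ on $V$-valued functions and for $\partial_{i}$ on real-valued ones. These derivatives are compatible with the inner products, and for a \textit{scalar field} $u:\R^{n}\to V$ we have
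\begin{equation}\label{bianchi}
\nabla_{k}F_{ij}=\nabla_{i}F_{kj}-\nabla_{j}F_{ki},\qquad
\nabla_{k}\nabla_{i}u=\nabla_{i}\nabla_{k}u+F_{ki}\cdot u.
\end{equation}
For a smooth family of pairs $(A,u)$ depending on $t$, the definitions also give
\begin{equation}\label{timeder}
\partial_{t}F_{ij}=\nabla_{i}\partial_{t}A_{j}-\nabla_{j}\partial_{t}A_{i},\qquad
\partial_{t}\nabla_{i}u=\nabla_{i}\partial_{t}u+\partial_{t}A_{i}\cdot u.
\end{equation}

Given a nonnegative potential $W\in C^{1}(\R)$, the \textit{energy density} of $(A,u)$ is
\[
e=e(A,u)=\frac12\sum_{i<j}|F_{ij}|^{2}+\frac12\sum_{i}|\nabla_{i}u|^{2}+W(|u|^{2}).
\]
A smooth family $\{(A(\cdot,t),u(\cdot,t))\}_{t\in\left[a,T\right[}$ \textit{evolves by the Yang-Mills-Higgs flow} if
\begin{equation}\label{ymhf}\tag{YMHF}
\partial_{t}A_{j}=\sum_{i}\nabla_{i}F_{ij}-u\odot\nabla_{j}u,\qquad
\partial_{t}u=\sum_{i}\nabla_{i}\nabla_{i}u-2W'(|u|^{2})u
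\end{equation}
on $\R^{n}\times\left]a,T\right[$. No regularity is assumed at time $T$.

For solutions of suitable growth, the integral of $e$ over $\R^{n}$ against a weighted backward heat kernel $\Phi$ is nonincreasing in time. This is Hong's formula (see \cite[\S1]{Af16}), which followed those of Struwe \cite{St} for harmonic maps and of Chen and Shen \cite{CS} for the Yang-Mills flow. The local counterparts of such results are stated on \textit{heat balls}, the superlevel sets of the kernel. They go back to the mean-value theorems of Fulks \cite{Fu} and Watson \cite{Wa}, and were found by Ecker for the mean curvature flow \cite{E01} and for other nonlinear diffusions \cite{E05}. Evolving manifolds are treated in \cite{EKNT,Ni,Af19}, and applications to regularity are given in \cite{Af21}.

The proof in \cite{Af16} follows \cite{E05}. It rescales the solution, differentiates with respect to the scale, applies Ecker's integration-by-parts formula for heat balls, and then removes an extra summability assumption by an approximation in time. The convergence of the integrals rests on a separate decay estimate for the energy on time slices of the heat ball, obtained by moving the centre of the kernel. The scheme of \cite{EKNT} avoids rescaling by smoothing the indicator function of the heat ball, but there the function being averaged is smooth up to the final time.

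Our purpose is to give a proof that needs none of these steps. We establish one weighted energy identity (Proposition \ref{identity}) and insert two test functions into it. A spatial cut-off gives an a priori bound, and the truncated kernel $(\Phi-r^{4-n})_{+}$ gives the monotone quantity itself. The decay estimate becomes unnecessary because the identity holds for every power $\Phi^{\theta}$. For $0<\theta<1$ it contains an additional nonnegative term, and this term controls the singular integrals.

Several ingredients are borrowed. Subtracting a constant from the kernel is the classical route to mean-value formul\ae\ on heat spheres; see \cite{FG} and \cite[\S3]{Ni}. For $\theta=1$, Proposition \ref{identity} is Hong's formula in divergence form, and the cut-off argument is the usual one, as in \cite[Lemma 3.1]{Af16}. Related weighted identities appear in \cite{Ha} and \cite[\S5]{OW}, and the divergence form for harmonic maps appears in \cite[\S2]{LS}. Taking the square root of a fundamental solution to gain a positive term is familiar from Hardy inequalities \cite{DFP}. We know of no earlier use of it for heat ball formul\ae. No result from these works is used below.

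\chapter{Heat balls and a weighted energy identity}\label{sec:identity}

Fix $X\in\R^{n}$ and a solution of (\ref{ymhf}) on $\R^{n}\times\left[a,T\right[$. For $t<T$, put
\[
\tau=T-t,\qquad \xi=\frac{x-X}{2(t-T)},\qquad
\Phi=\frac{1}{(4\pi\tau)^{\frac{n-4}{2}}}\exp\left(-\frac{|x-X|^{2}}{4\tau}\right),
\]
so that
\begin{equation}\label{kernel}
\nabla\log\Phi=\xi,\qquad
\partial_{t}\log\Phi=\frac{n-4}{2\tau}-|\xi|^{2},\qquad
\partial_{i}\xi^{k}=-\frac{\delta_{ik}}{2\tau}.
\end{equation}
The \textit{heat ball} of radius $r>0$ centred at $(X,T)$ is
\[
E_{r}=E_{r}(X,T)=\left\{\Phi>r^{4-n}\right\}=\left\{|x-X|^{2}<2(n-4)\tau\log\tfrac{r^{2}}{4\pi\tau}\right\},
\]
and $E_{r}(t)\subset\R^{n}$ denotes its slice at time $t$. Since $\log y\leq y/\mathrm{e}$, with $\mathrm{e}=\exp(1)$,
\begin{equation}\label{cylinder}
E_{r}\subset B_{c_{n}r}(X)\times\left]t_{r},T\right[,\qquad\text{where }
c_{n}=\sqrt{\tfrac{n-4}{2\pi\mathrm{e}}}\text{ and } t_{r}=T-\tfrac{r^{2}}{4\pi}.
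\end{equation}

Write $H=\sum_{i}|\nabla_{i}u|^{2}+4W(|u|^{2})$. For $\theta\in\left]0,1\right]$, define
\[
S_{\theta,j}=\partial_{t}A_{j}+\theta\sum_{k}\xi^{k}F_{kj},\qquad
J_{\theta}=\partial_{t}u+\theta\sum_{k}\xi^{k}\nabla_{k}u,
\]
together with a vector field $Y_{\theta}$ and a function $Q_{\theta}$ given by
\begin{align*}
Y_{\theta}^{i}&=\sum_{j}\ip{F_{ij}}{S_{\theta,j}}+\ip{\nabla_{i}u}{J_{\theta}},\\
Q_{\theta}&=\sum_{j}|S_{\theta,j}|^{2}+|J_{\theta}|^{2}+\frac{\theta H}{2\tau}+\theta(1-\theta)|\xi|^{2}e.
\end{align*}
Every term of $Q_{\theta}$ is nonnegative. Since $\sum_{i,j}|F_{ij}|^{2}+\sum_{i}|\nabla_{i}u|^{2}=4e-H\leq4e$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{cs}
|Y_{\theta}|^{2}\leq4eQ_{\theta}.
\end{equation}

\begin{prop}\label{identity}
Let $\theta\in\left]0,1\right]$ and $a<s_{0}<s<T$. For every compactly supported Lipschitz function $\chi$ on $\R^{n}\times[s_{0},s]$,
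\begin{multline}\label{weak}
\left[\int_{\R^{n}}e\,\Phi^{\theta}\chi\D x\right]_{t=s_{0}}^{t=s}
+\int_{s_{0}}^{s}\!\int_{\R^{n}}Q_{\theta}\Phi^{\theta}\chi\D x\D t\\
=\int_{s_{0}}^{s}\!\int_{\R^{n}}\Phi^{\theta}\big(e\,\partial_{t}\chi+(\theta e\xi-Y_{\theta})\cdot\nabla\chi\big)\D x\D t.
\end{multline}
\end{prop}

\begin{proof}
We suppress the subscript $\theta$ and set $L=\partial_{t}+\theta\sum_{k}\xi^{k}\nabla_{k}$. By (\ref{bianchi}), (\ref{timeder}) and the last relation in (\ref{kernel}),
\[
LF_{ij}=\nabla_{i}S_{j}-\nabla_{j}S_{i}+\frac{\theta}{\tau}F_{ij},\qquad
L\nabla_{i}u=\nabla_{i}J+S_{i}\cdot u+\frac{\theta}{2\tau}\nabla_{i}u,\qquad
Lu=J.
\]
Consequently,
\begin{align*}
Le-\frac{\theta}{2\tau}(4e-H)
&=\sum_{i,j}\ip{F_{ij}}{\nabla_{i}S_{j}}+\sum_{i}\ip{\nabla_{i}u}{\nabla_{i}J+S_{i}\cdot u}+2W'(|u|^{2})\ip{u}{J}\\
&=\Div Y-\sum_{j}\ip{\partial_{t}A_{j}}{S_{j}}-\ip{\partial_{t}u}{J}\\
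&=\Div Y+\theta\,\xi\cdot Y-\sum_{j}|S_{j}|^{2}-|J|^{2}.
\end{align*}
The second equality uses the product rule, the definition of $\odot$ and (\ref{ymhf}), and the third uses the definitions of $S_{j}$ and $J$. Next, (\ref{kernel}) gives
\[
\partial_{t}\Phi^{\theta}+\Div(\theta\Phi^{\theta}\xi)=-\left(\frac{2\theta}{\tau}+\theta(1-\theta)|\xi|^{2}\right)\Phi^{\theta}.
\]
Multiply this by $e$ and add $\Phi^{\theta}Le$. The terms $\frac{2\theta}{\tau}e\,\Phi^{\theta}$ cancel, and since $\nabla\Phi^{\theta}=\theta\Phi^{\theta}\xi$ we are left with
\[
\partial_{t}(e\,\Phi^{\theta})+\Div\big(\Phi^{\theta}(\theta e\xi-Y)\big)=-Q\,\Phi^{\theta}.
\]
The quantities being differentiated are $C^{1}$ on $\R^{n}\times[s_{0},s]$, so (\ref{weak}) follows on multiplying by $\chi$ and integrating by parts.
\end{proof}

\chapter{Local monotonicity}

We keep the notation of \S\ref{sec:identity} and assume that
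\begin{equation}\label{hyp}
e(A,u)\in L^{1}\Big(B_{2c_{n}r_{0}}(X)\times\big]T-\tfrac{r_{0}^{2}}{4\pi},T\big[\,\Big)
\quad\text{for some }0<r_{0}\leq\sqrt{4\pi(T-a)}.
\end{equation}
This hypothesis is used only in the following lemma.

\begin{lem}\label{bound}
For all $r\in\left]0,r_{0}\right[$ and $\theta\in\left]0,1\right]$,
\[
\sup_{t_{r}<s<T}\int_{E_{r}(s)}(e\,\Phi^{\theta})(x,s)\D x+\iint_{E_{r}}Q_{\theta}\Phi^{\theta}\D x\D t<\infty.
\]
\end{lem}

\begin{proof}
Choose $\varphi\in C_{0}^{\infty}(B_{2c_{n}r}(X),[0,1])$ equal to $1$ on $B_{c_{n}r}(X)$, and take $\chi=\varphi^{2}$ and $s_{0}=t_{r}$ in (\ref{weak}). By (\ref{cs}) and Young's inequality,
\[
(\theta e\xi-Y_{\theta})\cdot\nabla\varphi^{2}\leq\tfrac12Q_{\theta}\varphi^{2}+Ke,
\qquad\text{where }K=2|\xi||\nabla\varphi|+8|\nabla\varphi|^{2}.
\]
Hence, for $t_{r}<s<T$,
\begin{multline}\label{cutoff}
\int_{\R^{n}}(e\,\Phi^{\theta}\varphi^{2})(x,s)\D x+\frac12\int_{t_{r}}^{s}\!\int_{\R^{n}}Q_{\theta}\Phi^{\theta}\varphi^{2}\D x\D t\\
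\leq\int_{\R^{n}}(e\,\Phi^{\theta}\varphi^{2})(x,t_{r})\D x+\int_{t_{r}}^{T}\!\int_{B_{2c_{n}r}(X)}K\Phi^{\theta}e\D x\D t.
\end{multline}
The function $K\Phi^{\theta}$ is bounded, because on the support of $\nabla\varphi$ the kernel tends to zero faster than any power of $\tau$. The right-hand side is therefore finite by (\ref{hyp}), and it does not depend on $s$. The claim follows from (\ref{cylinder}).
\end{proof}

As in \cite{Af16}, write $\mathcal{S}^{A}_{j}=S_{1,j}$ and $\mathcal{J}^{u}=J_{1}$. The monotone quantity is
\begin{multline*}
M(r)=\frac{1}{r^{n-4}}\iint_{E_{r}(X,T)}\bigg(\frac{n-4}{2(T-t)}\,e(A,u)
-\sum_{j}\Big\langle\sum_{i}\frac{(x-X)^{i}}{2(t-T)}F_{ij},\mathcal{S}^{A}_{j}\Big\rangle\\
-\Big\langle\sum_{i}\frac{(x-X)^{i}}{2(t-T)}\nabla_{i}u,\mathcal{J}^{u}\Big\rangle\bigg)\D x\D t.
\end{multline*}
In our notation, its integrand is $\frac{n-4}{2\tau}e-\xi\cdot Y_{1}$.

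\begin{thm}[{\cite[Theorem 3.3]{Af16}}]\label{main}
Suppose that $\{(A(\cdot,t),u(\cdot,t))\}_{t\in\left[a,T\right[}$ evolves by the Yang-Mills-Higgs flow and satisfies \textup{(\ref{hyp})}. Then $M$ is continuously differentiable on $\left]0,r_{0}\right[$ and
\begin{equation}\label{mono}
\frac{\textup{d}M}{\textup{d}r}=\frac{n-4}{r^{n-3}}\iint_{E_{r}(X,T)}\bigg(\frac{\sum_{i}|\nabla_{i}u|^{2}+4W(|u|^{2})}{2(T-t)}+\sum_{j}|\mathcal{S}^{A}_{j}|^{2}+|\mathcal{J}^{u}|^{2}\bigg)\D x\D t.
\end{equation}
The integrals in $M(r)$ and in \textup{(\ref{mono})} converge absolutely.
\end{thm}

\begin{proof}
The integrand in (\ref{mono}) is $Q_{1}$. Fix $r\in\left]0,r_{0}\right[$. Since $\Phi>r^{4-n}$ on $E_{r}$ and $Q_{1/2}\geq\frac14|\xi|^{2}e$, Lemma \ref{bound} with $\theta=1$ and $\theta=\frac12$ shows that $Q_{1}$ and $|\xi|^{2}e$ are summable on $E_{r}$. So is $\xi\cdot Y_{1}$, because $|\xi\cdot Y_{1}|\leq|\xi|^{2}e+Q_{1}$ by (\ref{cs}).

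Now apply (\ref{weak}) with $\theta=1$, $s_{0}=t_{r}$ and $\chi=(1-r^{4-n}/\Phi)_{+}$. This function is Lipschitz and compactly supported on $\R^{n}\times[t_{r},s]$, and it vanishes at $t=t_{r}$. By (\ref{kernel}), almost everywhere,
\[
\Phi\,\nabla\chi=r^{4-n}\,\xi\,\mathbf{1}_{E_{r}},\qquad
\Phi\,\partial_{t}\chi=r^{4-n}\Big(\frac{n-4}{2\tau}-|\xi|^{2}\Big)\mathbf{1}_{E_{r}}.
\]
Writing $\Phi_{r}=\Phi\chi=(\Phi-r^{4-n})_{+}$, we obtain
\begin{multline}\label{key}
\frac{1}{r^{n-4}}\iint_{E_{r}\cap\{t<s\}}\Big(\frac{n-4}{2\tau}e-\xi\cdot Y_{1}\Big)\D x\D t\\
=\int_{E_{r}(s)}(e\,\Phi_{r})(x,s)\D x+\iint_{E_{r}\cap\{t<s\}}Q_{1}\Phi_{r}\D x\D t.
\end{multline}
By Lemma \ref{bound}, the right-hand side stays bounded as $s\nearrow T$. Since $\xi\cdot Y_{1}$ is summable and $e\geq0$, monotone convergence shows that $e/\tau$ is summable on $E_{r}$. Thus $M(r)$ is defined, and both space-time integrals in (\ref{key}) converge as $s\nearrow T$. The remaining term must then have a limit $\Theta_{r}$, and
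\begin{equation}\label{meanvalue}
M(r)=\Theta_{r}+\iint_{E_{r}}Q_{1}\Phi_{r}\D x\D t.
\end{equation}

This limit does not depend on $r$. Indeed, for $0<\rho<r$ we have $0\leq\Phi_{r}-\Phi_{\rho}\leq\rho^{4-n}\mathbf{1}_{E_{r}}$, so that
\[
0\leq\Theta_{r}-\Theta_{\rho}\leq\rho^{4-n}\liminf_{s\nearrow T}\int_{E_{r}(s)}e(x,s)\D x.
\]
The lower limit is zero, for otherwise $e/\tau$ would not be summable on $E_{r}$.

Denote the common value by $\Theta$. Since $\Phi_{r}=\int_{0}^{r}(n-4)\rho^{3-n}\mathbf{1}_{E_{\rho}}\D\rho$, Tonelli's theorem turns (\ref{meanvalue}) into
\[
M(r)=\Theta+\int_{0}^{r}\frac{n-4}{\rho^{n-3}}\iint_{E_{\rho}}Q_{1}\D x\D t\D\rho.
\]
The level sets of $\Phi$ have measure zero, so the inner integral is continuous in $\rho\in\left]0,r_{0}\right[$ by dominated convergence. Differentiating gives (\ref{mono}).
\end{proof}

\begin{rmk}
The upper bound of \cite[Remark 3.4]{Af16} follows as well, together with the nonnegativity of $M$. The right-hand side of (\ref{key}) lies between $0$ and twice the left-hand side of (\ref{cutoff}) with $\theta=1$. If $\varphi$ is a fixed function of $(x-X)/r$, then $K\Phi\leq C(n)r^{2-n}$ by scaling. Moreover $\Phi(\cdot,t_{r})\leq r^{4-n}$. Hence
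\[
0\leq M(r)\leq\frac{2C(n)}{r^{n-2}}\int_{t_{r}}^{T}\!\int_{B_{2c_{n}r}(X)}e\D x\D t+\frac{2}{r^{n-4}}\int_{B_{2c_{n}r}(X)}e(x,t_{r})\D x.
\]
\end{rmk}

\begin{rmk}
Hypothesis (\ref{hyp}) can be weakened. Suppose only that $e$ is summable on $(B_{2\delta}(X)\setminus B_{\delta}(X))\times\left]T-\delta^{2},T\right[$ for some $0<\delta<\sqrt{T-a}$. The argument for (\ref{cutoff}) then applies with $s_{0}=T-\delta^{2}$ and with $\varphi\in C_{0}^{\infty}(B_{2\delta}(X),[0,1])$ equal to $1$ on $B_{\delta}(X)$. For $r<\sqrt{4\pi(T-a)}$, the part of $E_{r}$ outside $B_{\delta}(X)\times\left]T-\delta^{2},T\right[$ is relatively compact in $\R^{n}\times\left]a,T\right[$. Thus Lemma \ref{bound}, and with it Theorem \ref{main}, holds for all such $r$.
\end{rmk}

\end{document}
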